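# LIMIT THEOREMS FOR THE MONOTONE HIERARCHY WITHOUT MOMENTS: A SHARP TAIL THRESHOLD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all weak limits of sums of identically distributed $m$-monotone random variables, assuming no moments. Convergence of the corresponding classical sums always implies convergence of the $m$-monotone sums. The converse is known in the monotone and free cases, but we show that it fails at every intermediate level $2\le m<\infty$. It holds if the limit law has tails $o(r^{-1}\log r)$, and $o$ cannot be replaced by $O$. For normalized sums of a single sequence it holds without restriction, so every level has the classical domains of attraction. In particular, we obtain necessary and sufficient conditions in the $m$-monotone central limit theorem and Poisson's limit theorem.

## 1. Introduction

Our purpose is to give the limit theorems of the monotone hierarchy their general form. This hierarchy, introduced by Lenczewski and Sałapata [LS], joins monotone independence ($m=1$) to freeness ($m=\infty$). For identically distributed variables with moments of all orders, they proved a central limit theorem and a Poisson's limit theorem in the sense of moments. We consider weak convergence of the $m$-monotone convolution powers

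$$\mu_n^{\rhd_m k_n},\qquad k_1<k_2<\dots, \tag{1.1}$$

of arbitrary probability measures $\mu_n$, and we compare it with that of the classical powers $\mu_n^{*k_n}$.

Classical infinitely divisible laws $\nu_*(H)$ are indexed by a class of analytic functions $H$ on the upper half-plane. We associate with $H$ the law $\nu_m(H)$ with reciprocal Cauchy transform $F_m$, where $F_1$ is the time-one map of the equation $\dot z=H(z)$ and

$$F_{l+1}(z)=z+H(F_l(z)). \tag{1.2}$$

The laws $\nu_m(H)$ are exactly the possible limits of (1.1). Moreover, $\mu_n^{*k_n}\to\nu_*(H)$ implies $\mu_n^{\rhd_mk_n}\to\nu_m(H)$ (Theorem 3.2).

Our main results concern the converse. Let $2\le m<\infty$ and suppose that (1.1) converges to $\rho$. If

$$\rho(|x|>r)=o\left(\frac{\log r}{r}\right)\qquad(r\to\infty), \tag{1.3}$$

then the classical powers converge too (Theorem 4.3 and Corollary 4.4). Nothing is assumed about the $\mu_n$. This threshold is exact: for each such $m$ and each $\varepsilon>0$ there is a counterexample with

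$$\rho(|x|>r)\le\varepsilon\,\frac{\log r}{r}\qquad\text{for large }r \tag{1.4}$$

(Theorem 5.2). We do not classify the individual heavier-tailed laws at which the converse fails.

If the $\mu_n$ are affine images of one measure and $k_n=n$, then condition (1.3) can be dropped (Theorem 6.1). This identifies the domains of attraction for all stability indices $0<\alpha\le2$. In Section 7 we return to the two limit theorems of [LS] and also prove a Lindeberg–Feller theorem.

At both ends of the hierarchy the converse is unconditional. In the free case this is the theorem of Bercovici and Pata [BP]. In the monotone case it follows from the work of Anshelevich and Williams [AW] together with the recent Khintchine theorem of Soong and Hasebe [SH]. Monotone domains of strict attraction were found by Wang [W1, W2]. The direct implication was proved for iterated tree convolutions in [DJW], where the converse was left open, and for digraph convolutions in [JOW]. Our Section 3 is close to these works. In particular, the Schwarz–Pick inequality is used in [SH] to obtain compactness for $m=1$.

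The difficulty for $2\le m<\infty$ is to recover $H$ from $F_m$. For $m=2$, the trajectories of $H$ solve the delay equation $\dot x(t)=F_2(x(t-1))-x(t-1)$. The problem therefore resembles that of uniqueness of special solutions of equations with small delay [D], although we use no results of that theory.

## 2. The $m$-monotone convolution

In this section we describe the convolution and its limit laws by analytic transforms.

For a finite measure $\mu$ on $\mathbb R$ let $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$, where $z\in\mathbb C^+$. For a probability measure put $F_\mu=1/G_\mu$ and $H_\mu(z)=F_\mu(z)-z$. Let $\mathcal P$ be the cone of analytic maps $H:\mathbb C^+\to\mathbb C^+\cup\mathbb R$ with $H(iy)=o(y)$ as $y\to\infty$. Its elements are the functions

$$H(z)=-\gamma+\int\frac{1+xz}{x-z}\,\sigma(dx), \tag{2.1}$$

where $\gamma\in\mathbb R$ and $\sigma$ is a finite positive measure.

We use the following standard facts [BV, Ma]. The map $\mu\mapsto H_\mu$ is a bijection onto $\mathcal P$, under which weak convergence becomes locally uniform convergence. The estimate $H_\mu(iy)=o(y)$ is uniform on tight families. Finally, $H\circ F_\mu\in\mathcal P$ whenever $H\in\mathcal P$.

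Let $\nu_*(H)$ be the classical infinitely divisible law with Lévy–Khintchine pair $(\gamma,\sigma)$. Every weak limit of $\mu_n^{*k_n}$ is of this form, and [BP, Theorem 6.3] gives

$$\mu_n^{*k_n}\to\nu_*(H)\iff k_nH_{\mu_n}\to H. \tag{2.2}$$

Let $d$ be the distance defined by the hyperbolic metric $|dz|/\operatorname{Im}z$. The Schwarz–Pick inequality and its integrated forms (Harnack's inequalities) read

$$|H'(z)|\le\frac{\operatorname{Im}H(z)}{\operatorname{Im}z},\qquad |H(z)|\le e^{d(z,w)}|H(w)|,\qquad \operatorname{Im}H(z)\le e^{d(z,w)}\operatorname{Im}H(w). \tag{2.3}$$

**Definition 2.1.** For probability measures $\mu_1,\dots,\mu_n$ define recursively

$$\omega_j^{(1)}=z+\sum_{k>j}H_{\mu_k}(\omega_k^{(1)}),\qquad \omega_j^{(l+1)}=z+\sum_{k\ne j}H_{\mu_k}(\omega_k^{(l)}),\qquad F^{(l)}=z+\sum_{k}H_{\mu_k}(\omega_k^{(l)}).$$

Their *$m$-monotone convolution* is the law with reciprocal Cauchy transform $F^{(m)}$. If all $\mu_j$ equal $\mu$, we denote it by $\mu^{\rhd_mn}$.

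Note that $\omega_n^{(1)}=z$. With $\omega_0^{(1)}=F^{(1)}$, we have

$$\omega_{j-1}^{(1)}=\omega_j^{(1)}+H_{\mu_j}(\omega_j^{(1)}),\qquad \omega_j^{(l+1)}=F^{(l)}-H_{\mu_j}(\omega_j^{(l)}). \tag{2.4}$$

**Proposition 2.2.** *The law of a sum of bounded self-adjoint $m$-monotone variables is the $m$-monotone convolution of their laws.*

*Proof.* The representation in [LS, Section 4] is a tree product in the sense of [JL]. The vertices of the tree are words in $1,\dots,n$, and the empty word can be extended by any letter. A word of length $r\ge1$ whose newest letter is $j$ can be extended by any $k\ne j$ if $r<m$, and by any $k>j$ if $r\ge m$.

By [JL, Proposition 6.8], recalled in [DJW, Section 1], the reciprocal Cauchy transform for a tree equals $z+\sum_kH_{\mu_k}(\omega_k)$. Here $k$ runs over the children of the root, and $\omega_k$ is the transform for the branch at $k$. Hence the branch at a word as above has transform $\omega_j^{(1)}$ if $r\ge m$, and $\omega_j^{(m-r+1)}$ if $r<m$. At the root we obtain $F^{(m)}$. $\blacksquare$

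The operation in Definition 2.1 is weakly continuous, so it is the unique continuous extension of this convolution to arbitrary laws.

For $H\in\mathcal P$, the equation $\partial_t\Phi_t=H(\Phi_t)$, $\Phi_0(z)=z$, has a solution for all $t\ge0$, consisting of reciprocal Cauchy transforms [Mu, AW].

**Definition 2.3.** Put $F_1=\Phi_1$ and define $F_l$ by (1.2). We denote by $\nu_m(H)$ the law with reciprocal Cauchy transform $F_m$.

*Example 2.1.* If $H(z)=-1/z$, then $\nu_*(H)$ is the standard normal law and $F_1=\sqrt{z^2-2}$. Thus $\nu_m(H)$ is the central limit law of [LS, Theorem 7.2], which we denote by $\mathcal N_m$. If $H(z)=cz/(1-z)$ with $c>0$, then $\nu_*(H)$ is the Poisson law of mean $c$, and $\nu_m(H)$ is the $m$-monotone Poisson law of [LS, Lemma 8.2].

## 3. Limit laws

We now identify the possible limits and reduce the converse to a uniqueness problem.

**Lemma 3.1.** *Let $H\in\mathcal P$, and let $\rho$ be either $\nu_m(H)$ or $\mu^{\rhd_mn}$, where $nH_\mu=H$. Suppose that $\varepsilon:=|H(z)|/\operatorname{Im}z\le1/10$. Then the points $\Phi_t(z)$, $0\le t\le1$, and $F_l(z)$, respectively the points $\omega_j^{(l)}(z)$, lie within distance $2|H(z)|$ of $z$. Moreover,*

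$$|H_\rho(z)-H(z)|\le4\varepsilon\operatorname{Im}H(z). \tag{3.1}$$

*Proof.* On the disc $|w-z|\le2|H(z)|$ we have $\operatorname{Im}w\ge\frac45\operatorname{Im}z$ and $d(z,w)\le\frac14$. By (2.3),

$$|H(w)|\le\tfrac43|H(z)|,\qquad |H'(w)|\le2\operatorname{Im}H(z)/\operatorname{Im}z.$$

Each point in question is $z$ plus a positive combination, of total weight at most one, of values of $H$ at earlier points. By induction, or by continuity in $t$, all of them stay in the disc. Finally, $H_\rho(z)$ is an average of values of $H$ on the disc, so the bound on $H'$ gives (3.1). $\blacksquare$

**Theorem 3.2.** *Let $H_n=k_nH_{\mu_n}$ and $\rho_n=\mu_n^{\rhd_mk_n}$.*

*(i) If $H_n\to H\in\mathcal P$, then $\rho_n\to\nu_m(H)$.*

*(ii) If $\rho_n$ converges to a probability measure $\rho$, then $\sup_n|H_n(iy)|=o(y)$. The sequence $(H_n)$ is relatively compact in $\mathcal P$, and each of its limit points $H$ satisfies $\nu_m(H)=\rho$.*

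*Proof.* (i) Fix $z$ in the nonempty open set where $|H(z)|<\operatorname{Im}z/10$. For large $n$, Lemma 3.1 keeps all $\omega_j^{(l)}(z)$ in the disc $|w-z|\le\operatorname{Im}z/5$, on which $H_n\to H$ uniformly.

The first relation in (2.4) is Euler's scheme for the field $H_n$ with step $1/k_n$. By the discrete Gronwall inequality, $F^{(1)}(z)\to\Phi_1(z)$. If $F^{(l)}(z)\to F_l(z)$, then the second relation gives $\omega_j^{(l+1)}(z)\to F_l(z)$ uniformly in $j$. Hence $F^{(l+1)}(z)\to F_{l+1}(z)$. Vitali's theorem extends the convergence to $\mathbb C^+$.

(ii) By tightness there is $y_0$ such that $|H_{\rho_n}(iy)|\le y/20$ for all $n$ and all $y\ge y_0$. For such $y$ the equality $|H_n(iy)|=y/10$ is impossible, since (3.1) would give $|H_{\rho_n}(iy)|\ge3y/50$. As $H_n(iy)=o(y)$ for each $n$, continuity yields $|H_n(iy)|<y/10$ for all $y\ge y_0$.

Now (3.1) gives $|H_n(iy)|\le2|H_{\rho_n}(iy)|$, which is $o(y)$ uniformly in $n$. The remaining assertions follow from (2.3), Montel's theorem and (i). $\blacksquare$

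Every $\nu_m(H)$ occurs as a limit, since we can take $H_{\mu_n}=H/k_n$.

## 4. The converse below the threshold

In this section we prove that a limit law satisfying (1.3) determines $H$. From now on $2\le m<\infty$.

**Lemma 4.1.** *Let $H$ be given by (2.1) and let $\rho=\nu_m(H)$. The following are equivalent:*

*(a) $\rho$ satisfies (1.3);*

*(b) $\sigma$ satisfies (1.3);*

*(c) $\operatorname{Im}H(iy)=o(\log y)$.*

*The same holds with $O$ in place of $o$. In either case $H(iy)=O(\log^2y)$.*

*Proof.* For a finite measure $\nu$ put $I_\nu(y)=y\int x^2(x^2+y^2)^{-1}\nu(dx)$. Since

$$\frac y2\,\nu(|x|>y)\le I_\nu(y)\le\frac2y\int_0^yr\,\nu(|x|>r)\,dr,$$

the measure $\nu$ satisfies (1.3) if and only if $I_\nu(y)=o(\log y)$. We have $\operatorname{Im}H(iy)=I_\sigma(y)+O(1/y)$, so (b) and (c) are equivalent. Integrating the first inequality in (2.3), we see that (c) implies $H(iy)=O(\log^2y)$.

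Put $\beta=\int x(iy-x)^{-1}\rho(dx)$, so that $H_\rho(iy)=-iy\beta/(1+\beta)$. Under (a),

$$|\beta|\le\int\min(1,|x|/y)\,\rho(dx)=O(y^{-1}\log^2y).$$

Under (c), the bound $\beta=O(y^{-1}\log^2y)$ follows from (3.1). In both cases

$$\operatorname{Im}H_\rho(iy)=-y\operatorname{Re}\beta+o(1)=I_\rho(y)+o(1).$$

By (3.1), the left side equals $(1+o(1))\operatorname{Im}H(iy)$. Thus (a) and (c) are equivalent. The proof for $O$ is identical. $\blacksquare$

Let

$$\Gamma(z)=\{\Phi_t(z):0\le t\le1\}\cup\{F_l(z):1\le l\le m-1\}.$$

Objects associated with a second function $\tilde H$ will carry a tilde.

**Lemma 4.2.** *Let $\nu_m(H)=\nu_m(\tilde H)$ and $D=H-\tilde H$. If $|\tilde H'|\le\varepsilon\le1/2$ on a convex set containing $\Gamma(z)$ and $\tilde\Gamma(z)$, then*

$$|D(F_{m-1}(z))|\le2\varepsilon\max_{\Gamma(z)}|D|.$$

*Proof.* Denote the maximum by $\delta$. Gronwall's inequality gives $|F_1(z)-\tilde F_1(z)|\le e^\varepsilon\delta\le2\delta$. Since $\delta+2\varepsilon\delta\le2\delta$, induction using (1.2) gives $|F_l(z)-\tilde F_l(z)|\le2\delta$ for $l\le m-1$. The equality $F_m=\tilde F_m$ means that

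$$D(F_{m-1}(z))=\tilde H(\tilde F_{m-1}(z))-\tilde H(F_{m-1}(z)),$$

and the assertion follows. $\blacksquare$

**Theorem 4.3.** *If $\nu_m(H)=\nu_m(\tilde H)$ and this law satisfies (1.3), then $H=\tilde H$.*

*Proof.* We iterate Lemma 4.2 to show that $D=H-\tilde H$ decays faster than every exponential. Lemma 4.1 applies to both functions. Fix $A\ge1$, let $y\to\infty$, and put

$$L=\log y,\qquad s=\max(L,|H(iy)|),\qquad M=10As/L,\qquad R=My.$$

Then $s=O(L^2)$, $10\le M=O(L)$ and $\log R\sim L$. Consider the rectangles

$$\Omega=\{|\operatorname{Re}z|\le2R,\ y/4\le\operatorname{Im}z\le4y\},\qquad \Omega_0=\{|\operatorname{Re}z|\le R,\ y/2\le\operatorname{Im}z\le2y\}.$$

*Step 1: estimates on $\Omega$.* Let $K$ be $H$ or $\tilde H$, and put $\tau(dx)=(1+x^2)\sigma(dx)$, where $\sigma$ represents $K$ in (2.1). Then

$$\operatorname{Im}K(z)=\operatorname{Im}z\int\frac{\tau(dx)}{|x-z|^2},\qquad K(z)-K(iR)=(z-iR)\int\frac{\tau(dx)}{(x-z)(x-iR)}.$$

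For $z\in\Omega$ and real $x$ we have $|z-iR|\le3R$, and hence $|x-iR|\le13M|x-z|$. Both expressions are therefore $O(M\operatorname{Im}K(iR))=o(s)$. Thus, uniformly on $\Omega$,

$$\operatorname{Im}K=o(s),\qquad K-K(iy)=o(s). \tag{4.1}$$

For large $y$ it follows that, on $\Omega$,

$$|H|\le2s,\qquad \tilde H=O(L^2),\qquad |H'|,|\tilde H'|\le\varepsilon:=s/y.$$

The Poisson formula in the half-plane $\operatorname{Im}z>y$ also gives

$$\int_{-2R}^{2R}\operatorname{Im}H(x+iy)\,dx\le5\pi R\operatorname{Im}H(i(y+R))=o(RL). \tag{4.2}$$

*Step 2: one backward step.* Let $\zeta\in\Omega_0$. If $|z-\zeta|\le3s$, then $\Gamma(z)$ lies within $2s$ of $z$, and $\tilde\Gamma(z)$ lies within $O(L^2)$ of $z$. Both sets lie in $\Omega$. By Rouché's theorem we can choose such a $z$ with $F_{m-1}(z)=\zeta$. Lemma 4.2 gives $\zeta'\in\Gamma(z)$ such that

$$|D(\zeta)|\le2\varepsilon|D(\zeta')|,\qquad|\zeta'-\zeta|\le4s.$$

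For $2\le l\le m-1$ we have

$$|F_l(z)-F_1(z)|\le\int_0^1|H(F_{l-1}(z))-H(\Phi_t(z))|\,dt\le4s\varepsilon.$$

Hence $\zeta'$ is reached from $\zeta$ by a jump of length at most $8s\varepsilon$, followed by an arc of the backward flow of $H$ of duration at most one. The arc may be trivial.

*Step 3: iteration.* Start at $iy$. We claim that the step can be repeated $N=\lceil Ay/L\rceil$ times without leaving $\Omega_0$. Consider at most $N$ consecutive steps, each starting in $\Omega_0$. Their horizontal displacement is at most $4sN\le R/2$. Their jumps have total length $J\le8s\varepsilon N=O(L^3)$. It remains to show that the vertical displacement along the arcs is $o(y)$.

If $s=L$, this displacement is $N\cdot o(L)=o(y)$ by (4.1).

If $s=|H(iy)|$, then (4.1) shows that $\operatorname{Re}H$ has constant sign on $\Omega$, with $|\operatorname{Re}H|\ge s/2$. All arcs therefore move in the same horizontal direction. By Harnack's inequality, the absolute value of their slope above $x$ is at most $8\operatorname{Im}H(x+iy)/s$.

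Let $V$ be a primitive of $x\mapsto\operatorname{Im}H(x+iy)$. Its increments along the arcs have the same sign. By telescoping, the sum of their absolute values is at most

$$V(2R)-V(-2R)+J\max_{[-2R,2R]}V'=o(RL)+o(s)J,$$

where we used (4.1) and (4.2). Since $RL/s=10Ay$, the vertical displacement is again $o(y)$. This proves the claim.

As $2\varepsilon\le y^{-1/2}$ for large $y$, we obtain

$$|D(iy)|\le(2\varepsilon)^NO(L^2)\le e^{-Ay/2}\,O(L^2).$$

Here $A$ is arbitrary. By (2.1), the function $D_0(z)=D(z+i)/(z+i)^2$ is bounded on the closed upper half-plane, say by $C$. For each $b>0$, the function $D_0(z)e^{-ibz}$ has exponential type and is bounded on the real axis and on the positive imaginary axis. The Phragmén–Lindelöf principle, applied in the two quadrants and then in the half-plane, bounds it by $C$. Letting $b\to\infty$ gives $D=0$. $\blacksquare$

**Corollary 4.4.** *If $\mu_n^{\rhd_mk_n}$ converges to a law satisfying (1.3), then $\mu_n^{*k_n}$ converges. If the measure $\sigma$ in (2.1) satisfies (1.3), then*

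$$\mu_n^{\rhd_mk_n}\to\nu_m(H)\iff\mu_n^{*k_n}\to\nu_*(H).$$

*Proof.* Under the first assumption, $(k_nH_{\mu_n})$ is relatively compact by Theorem 3.2 and has only one limit point by Theorem 4.3. Now apply (2.2). The second assertion follows from this argument, Lemma 4.1 and Theorem 3.2(i). $\blacksquare$

## 5. Failure of the converse at the threshold

We construct two functions of logarithmic growth with the same $\nu_m$. The second is obtained from the first by a change of variable very close to the identity. We solve the linearized equation for this change of variable, and then correct the solution by a contraction argument.

It is convenient to rotate $\mathbb C^+$ to a right half-plane. Put $p=m-1$ and $u=\log w$, with principal branches throughout, and let

$$h(w)=\frac{u+i\pi/p}{1+u^{-1/2}}.$$

Asymptotic estimates refer to $w\to\infty$. We write $O^*(w^{-k})$ for $O(|w|^{-k}\log^C|w|)$ with some $C$. Until we restrict to a half-plane, estimates are uniform in every sector $|\arg w|\le\theta<\pi$, so that estimates for analytic functions may be differentiated.

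We have $h\sim\log|w|$ and $wh'=1-\frac12u^{-1/2}+O(1/u)$. Let $f_1$ be the time-one map of $\dot w=h(w)$, and put

$$f_{l+1}=w+h\circ f_l,\qquad A_l=f_1'\prod_{j=1}^lh'\circ f_j,\qquad A_0=f_1'.$$

Then

$$f_l=w+h+O^*(w^{-1}),\qquad A_l=(h')^l\big(1+O^*(w^{-1})\big). \tag{5.1}$$

Replace $h$ by $(h\circ\psi)/\psi'$, where $\psi=\mathrm{id}+Y$. This replaces $f_1$ by $\psi^{-1}\circ f_1\circ\psi$. The first variations with respect to $Y$ are

$$\delta f_1=f_1'Y-Y\circ f_1,\qquad \delta f_{l+1}=(h'Y-hY')\circ f_l+(h'\circ f_l)\,\delta f_l.$$

Dividing the second relation by $A_l$ and summing over $l$, we obtain

$$\delta f_m=A_p(Y-TY),\qquad TY:=\sum_{l=1}^p\frac{(hY')\circ f_l}{A_l}-\sum_{l=2}^p\frac{Y\circ f_l}{A_{l-1}}. \tag{5.2}$$

Let $\Delta_w$ denote the open disc of radius one centered at $f_1(w)$.

**Lemma 5.1.** *On some half-plane $\operatorname{Re}w>R$ there is a zero-free analytic function $Y_1$ such that*

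$$TY_1=Y_1,\qquad |Y_1(w)|\le e^{-|w|^{1/2}},\qquad \sup_{\Delta_w}|Y_1|\le|w|^{-5p/6}|Y_1(w)|. \tag{5.3}$$

*Proof. Step 1: the exponent.* For large $|w|$, the equation

$$\lambda=pu+i\pi+E,\qquad E=\log\lambda-p\log(wh'),$$

has an analytic solution $\lambda(w)$, by contraction in the disc $|\lambda-pu-\log u|\le4+\log p$. It satisfies

$$-\lambda e^{-\lambda}=(h')^p. \tag{5.4}$$

Put $\ell=\log|w|$. Since $\operatorname{Im}\lambda=O(1)$, we have $E=O(\log\ell)$ and $\operatorname{Im}E=O(1/\ell)$. Consequently, the function

$$q:=\frac\lambda h=(1+u^{-1/2})\left(p+\frac E{u+i\pi/p}\right)$$

satisfies

$$q\to p,\qquad\operatorname{Im}q=-\frac{p\arg w}{2\ell^{3/2}}+O\left(\frac{\log\ell}{\ell^2}\right).$$

Let $Q$ be a primitive of $q$. On the ray $\arg w=\varphi$, where $|\varphi|\le\pi/2$, the radial derivative of $\operatorname{Re}Q$ is $\operatorname{Re}q\cos\varphi-\operatorname{Im}q\sin\varphi$. For large $|w|$ it is at least $c\ell^{-3/2}$ with $c>0$. Indeed, the first term dominates if $|\varphi|\le\pi/4$. Otherwise the first term is nonnegative and the second gives the bound. Thus, with a smaller $c$,

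$$\operatorname{Re}Q(w)\ge c|w|\ell^{-3/2}\qquad(\operatorname{Re}w\ge0,\ |w|\text{ large}). \tag{5.5}$$

*Step 2: an approximate solution.* By (5.1), $Q\circ f_l-Q=\lambda+O^*(w^{-1})$. In $e^QT(e^{-Q})$, the term $l=p$ of the first sum is therefore $1+O^*(w^{-1})$, by (5.4). All other terms are $O^*(w^{-1})$. Hence

$$r:=e^QT(e^{-Q})-1=O^*(w^{-1}).$$

Let $Q_1=O^*(1)$ be a primitive of $q_1=r/(h-1/q)$, and put $Y_0=e^{-Q-Q_1}$. Passing from $e^QT(e^{-Q})$ to $(TY_0)/Y_0$ multiplies the leading term by

$$1+q_1/q-hq_1+O^*(w^{-2})=1-r+O^*(w^{-2}).$$

It multiplies each other term by $1+O^*(w^{-1})$. Therefore

$$r_1:=(TY_0)/Y_0-1=O^*(w^{-2}).$$

*Step 3: an exact solution.* For analytic $B$ we have

$$T(Y_0B)/Y_0=\sum_{l=1}^p\big(c_l\,B\circ f_l+d_l\,B'\circ f_l\big).$$

The coefficients $c_l,d_l$ are bounded, by the computation in Step 2, and $\sum c_l=1+r_1$. Thus $Y_0(1+B)$ is fixed by $T$ if and only if

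$$B-B\circ f_p=r_1+UB, \tag{5.6}$$

where

$$UB=r_1\,B\circ f_p+\sum_{l<p}c_l\,(B\circ f_l-B\circ f_p)+\sum_{l\le p}d_l\,B'\circ f_l.$$

On $\operatorname{Re}w>R$ put $x=\operatorname{Re}w-R$ and $L=\frac12\log R$. Consider the Banach space of analytic functions with norm $\|B\|=\sup x^{1/2}|B(w)|$. For large $R$ we have $\operatorname{Re}f_l\ge\operatorname{Re}w+L$ and $|f_l-f_p|\le1$. Cauchy's inequality gives $|B'(w)|\le3\|B\|x^{-3/2}$. Hence

$$|r_1(w)|\le(x+L)^{-3/2},\qquad|UB(w)|\le C\|B\|(x+L)^{-3/2},$$

with $C$ independent of $R$. Since

$$\sum_{n\ge1}(x+nL)^{-3/2}\le\frac2L\,x^{-1/2},$$

the map $B\mapsto\sum_{n\ge0}(r_1+UB)\circ f_p^{\circ n}$ has Lipschitz constant at most $2C/L\le1/2$ for large $R$. Its fixed point solves (5.6) and has norm at most $4/L$. In particular, we may assume that $|B|\le1/2$ on $\operatorname{Re}w>R+1$.

Put $Y_1=Y_0(1+B)$. After increasing $R$, the first estimate in (5.3) follows from (5.5). The second holds because the increment of $Q+Q_1$ from $w$ to any point of $\Delta_w$ is $(p+o(1))\log|w|$. $\blacksquare$

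**Theorem 5.2.** *Let $2\le m<\infty$ and $\varepsilon>0$. There are $H\ne\tilde H$ in $\mathcal P$ such that $\nu_m(H)=\nu_m(\tilde H)=\rho$, where $\rho$ satisfies (1.4). Consequently, there are laws $\mu_n$ such that $\mu_n^{\rhd_mn}\to\rho$, whereas $\mu_n^{*n}$ does not converge.*

*Proof. Step 1: the nonlinear equation.* Fix $w$ with large real part. Let $(\xi,Y)$ lie in the ball of radius $1/|w|$ in $\mathbb C\oplus H^\infty(\Delta_w)$, with the maximum norm, and put $\psi=\mathrm{id}+Y$. By Rouché's theorem, the equation

$$\psi(g_1)=f_1(w+\xi)$$

has exactly one solution $g_1\in\Delta_w$, and $|g_1-f_1(w)|\le3/|w|$. Define

$$g_{l+1}=w+h(\psi(g_l))/\psi'(g_l).$$

On the concentric disc of radius $1/2$ we have $|Y'|\le2/|w|$. By induction and (5.1), $g_l=f_l(w)+O^*(w^{-1})$ for $l\le m$, and these points stay in that disc. Thus

$$\Theta_w(\xi,Y)=g_m-f_m(w)$$

is holomorphic on the ball, is bounded by one, and vanishes at the origin.

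For $Y$ analytic on $\operatorname{Re}w>R$ put $|Y|_w=\max(|Y(w)|,\sup_{\Delta_w}|Y|)$. By (5.2), we can write

$$\Theta_w(Y(w),Y)=A_p(w)\,(Y-TY+\mathcal EY)(w),$$

where $\mathcal EY$ contains the terms of order at least two. In particular, $\mathcal E0=0$. Cauchy's inequalities on the ball, together with $1/A_p=O(|w|^p)$, give

$$|\mathcal EY(w)-\mathcal E\hat Y(w)|\le C|w|^{p+2}\big(|Y|_w+|\hat Y|_w\big)\,|Y-\hat Y|_w \tag{5.7}$$

whenever $|Y|_w,|\hat Y|_w\le1/(2|w|)$. The function $\mathcal EY$ is analytic in $w$, by the implicit function theorem.

*Step 2: its solution.* On analytic functions in $\operatorname{Re}w>R$ use now the norm $\|Z\|=\sup|Z|/|Y_1|^{3/2}$. By (5.1)–(5.3) and Cauchy's inequality,

$$|TZ(w)|\le O^*(w^p)\sup_{\Delta_w}|Z|\le O^*(w^{-p/4})\,\|Z\|\,|Y_1(w)|^{3/2}.$$

Hence the norm of $T$ tends to zero as $R\to\infty$. For $Z,\hat Z$ in the unit ball,

$$|Y_1+Z|_w\le2|Y_1(w)|,\qquad|Z-\hat Z|_w\le\|Z-\hat Z\|\,|Y_1(w)|^{3/2}.$$

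By (5.7), both $\|\mathcal E(Y_1+Z)\|$ and the Lipschitz constant of $Z\mapsto\mathcal E(Y_1+Z)$ on this ball are at most $4C\sup|w|^{p+2}|Y_1(w)|^{1/2}$. This also tends to zero as $R\to\infty$. Therefore

$$Z\longmapsto TZ-\mathcal E(Y_1+Z)$$

is a contraction of the closed unit ball for large $R$. Let $Z$ be its fixed point and put $Y=Y_1+Z$. Then $Y$ has no zeros, $|Y(w)|\le2e^{-|w|^{1/2}}$, and $\Theta_w(Y(w),Y)=0$ for $\operatorname{Re}w>R$.

*Step 3: the measures.* Put $\psi=\mathrm{id}+Y$ and $\tilde h=(h\circ\psi)/\psi'$. On a half-plane $\operatorname{Re}w>R'$ with $R'$ large, we have $\tilde h-h=O(1/w)$, and both functions have positive real part. Thus

$$H(z)=ih(R'-iz),\qquad\tilde H(z)=i\tilde h(R'-iz)$$

belong to $\mathcal P$. In the coordinate $w=R'-iz$, the maps $F_l$ and $\tilde F_l$ become $f_l$ and the corresponding maps $\tilde f_l$ for $\tilde h$.

The map $\psi$ sends trajectories of $\tilde h$ to trajectories of $h$, so $\psi(\tilde f_1(w))=f_1(w+Y(w))$. Also $\tilde f_1(w)=w+h(w)+O^*(w^{-1})$ lies in $\Delta_w$. Hence $\tilde f_l(w)=g_l$ for all $l\le m$, and $\tilde f_m=f_m$. This proves that $\nu_m(H)=\nu_m(\tilde H)$.

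If $\tilde h$ were equal to $h$, the integral $\int_w^{\psi(w)}d\zeta/h(\zeta)$ would be constant. But it equals $(1+o(1))Y(w)/h(w)$, which is nonzero and tends to zero. So $H\ne\tilde H$.

Since $\operatorname{Im}H(iy)\sim\log y$, Lemma 4.1 gives $\rho(|x|>r)=O(r^{-1}\log r)$. Replacing $H(z)$ and $\tilde H(z)$ by $cH(z/c)$ and $c\tilde H(z/c)$ dilates $\rho$ by $c$. For small $c>0$ this gives (1.4).

Finally, let $H_{\mu_n}=H/n$ for even $n$ and $H_{\mu_n}=\tilde H/n$ for odd $n$. By Theorem 3.2, $\mu_n^{\rhd_mn}\to\rho$. By (2.2), $\mu_n^{*n}$ has the two distinct limit points $\nu_*(H)$ and $\nu_*(\tilde H)$. $\blacksquare$

## 6. Domains of attraction

We show next that the phenomenon of Section 5 cannot occur for normalized sums of a single sequence, however heavy its tails are.

**Theorem 6.1.** *Let $\mu$ be any probability measure, let $a_n>0$ and $b_n\in\mathbb R$, and let $\mu_n$ be the image of $\mu$ under $x\mapsto(x-b_n)/a_n$. Then $\mu_n^{\rhd_mn}$ converges weakly if and only if $\mu_n^{*n}$ does. The limits are $\nu_m(H)$ and $\nu_*(H)$ with the same $H$, where $\nu_*(H)$ is stable or a point mass.*

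*Proof.* Suppose that $\mu_n^{\rhd_mn}\to\rho$. By Theorem 3.2 and (2.2), it suffices to show that $H_n=nH_{\mu_n}$ has only one limit point. If $\rho$ is a point mass, this follows from Theorem 4.3. Otherwise $\mu$ is not a point mass either. Relative compactness of $(H_n)$ gives $\mu_n\to\delta_0$, and hence $a_n\to\infty$ and $b_n/a_n\to0$.

For a nondegenerate law $\nu$ put $\chi_\nu(z)=\operatorname{Im}H_\nu(z)/\operatorname{Im}z>0$. By (2.1), $\chi_\nu(iy)$ decreases to zero. By (2.3), $\log\chi_\nu$ is $2$-Lipschitz with respect to $d$. Put $\chi_n(z)=n\chi_\mu(a_nz)$. For fixed $z$,

$$\operatorname{Im}H_n(z)/\operatorname{Im}z=n\chi_\mu(a_nz+b_n)=(1+o(1))\chi_n(z).$$

Theorem 3.2(ii) and (2.3) give $\sup_n|H_n(sz)|=o(s)$ as $s\to\infty$. Therefore (3.1) yields

$$\lim_{s\to\infty}\limsup_{n\to\infty}\left|\frac{\chi_n(sz)}{\chi_\rho(sz)}-1\right|=0. \tag{6.1}$$

Fix $t>0$, and put $k=\lfloor n/t\rfloor$ and $c_n=a_n/a_k$. Then

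$$\chi_n(z)=(n/k)\,\chi_k(c_nz). \tag{6.2}$$

If $c_n\to\infty$ along a subsequence, then monotonicity, (6.1) and (6.2) give $\chi_\rho(iy)\le4t\chi_\rho(iy')$ for all large $y$ and $y'$. This is false as $y'\to\infty$. Exchanging the roles of $n$ and $k$ excludes the limit point zero. If $c\in(0,\infty)$ is a limit point of $(c_n)$, the same two formulas and the Lipschitz property give

$$\phi(c):=\lim_{y\to\infty}\frac{\chi_\rho(icy)}{\chi_\rho(iy)}=\frac1t.$$

By the Lipschitz property, the numbers $c$ for which the limit $\phi(c)$ exists form a closed multiplicative subgroup of $(0,\infty)$, on which $\phi$ is a continuous homomorphism. Since $\phi$ takes every positive value, this subgroup is uncountable and hence equals $(0,\infty)$. Thus $\phi(c)=c^{-\alpha}$, with $\alpha>0$ by monotonicity, and $c_n\to t^{1/\alpha}$.

By (6.1) and (6.2), the upper and lower limits of $\chi_n(z)$ are both of the form $(1+o(1))\,t\chi_\rho(t^{1/\alpha}z)$ as $t\to\infty$. They do not depend on $t$, so they coincide. Hence all limit points of $(H_n)$ have the same imaginary part, and any two of them differ by a constant $D$.

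For two such limit points and large $y$, Lemma 3.1 places $\Gamma(iy)$ and $\tilde\Gamma(iy)$ in a disc of radius $o(y)$ about $iy$. On this disc $\tilde H'=o(1)$, by (2.3). Lemma 4.2 gives $|D|\le o(1)|D|$, so $D=0$. $\blacksquare$

## 7. Central limit theorem and Poisson's limit theorem

We finally specialize to the limit laws of [LS].

**Corollary 7.1.** *The powers $\mu_n^{\rhd_mk_n}$ converge to $\mathcal N_m$, respectively to the $m$-monotone Poisson law with parameter $c$, if and only if $\mu_n^{*k_n}$ converges to the standard normal law, respectively to the Poisson law of mean $c$. In particular, a nondegenerate law $\mu$ is attracted to $\mathcal N_m$, with suitable normalizations as in Theorem 6.1, if and only if $r\mapsto\int_{-r}^rx^2\mu(dx)$ varies slowly.*

*Proof.* In both cases of Example 2.1, $\sigma$ is concentrated at one point, so Corollary 4.4 applies. The last condition describes the classical normal domain of attraction [F, XVII.5]. $\blacksquare$

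For finite variances, identical distribution can also be dropped.

**Theorem 7.2.** *Let $\mu_{n,1},\dots,\mu_{n,k_n}$ have mean zero and variances $v_{n,j}$, where $\sum_jv_{n,j}=1$ and $\max_jv_{n,j}\to0$. Their $m$-monotone convolution converges to $\mathcal N_m$ if and only if*

$$\sum_j\int_{|x|>\delta}x^2\mu_{n,j}(dx)\to0\qquad\text{for every }\delta>0. \tag{7.1}$$

*Proof.* By [Ma, Proposition 2.2], $H_{\mu_{n,j}}=-G_{\tau_{n,j}}$ for a positive measure $\tau_{n,j}$ of mass $v_{n,j}$. Put $\tau_n=\sum_j\tau_{n,j}$. A centered law satisfies $zG_\mu(z)=1+z^{-1}\int x^2(z-x)^{-1}\mu(dx)$. Hence, for fixed $z$,

$$G_{\tau_{n,j}}(z)=\int\frac{x^2}{z-x}\,\mu_{n,j}(dx)+O(v_{n,j}^2).$$

Thus (7.1) is equivalent to $\tau_n\to\delta_0$.

All points in Definition 2.1 have imaginary part at least $\operatorname{Im}z$ and lie within $1/\operatorname{Im}z$ of $z$. Passing to subsequences, we may assume that $\tau_n\to\tau$ vaguely and that $F^{(l)}\to\Psi_l$ for $l\le m$. From (2.4) and Definition 2.1 we obtain

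$$\Psi_{l+1}=z-G_\tau\circ\Psi_l,\qquad|\Psi_l(iy)-iy+G_\tau(iy)|\le y^{-3}. \tag{7.2}$$

Suppose that $\tau=\delta_0$. By (2.4), for fixed $z$,

$$(\omega_{j-1}^{(1)})^2-(\omega_j^{(1)})^2=-2v_{n,j}+O\left(v_{n,j}^2+\int\min(1,|x|)\,\tau_{n,j}(dx)\right).$$

Summing over $j$ gives $\Psi_1^2=z^2-2$. Then (7.2) gives $\Psi_m=F_{\mathcal N_m}$.

Conversely, suppose that $\Psi_m=F_{\mathcal N_m}$. Then $G_\tau\circ\Psi_{m-1}=G_{\mathcal N_{m-1}}$, and the behavior at $i\infty$ shows that $\tau$ is a probability measure. Both $\Psi_{m-1}(iy)$ and $F_{\mathcal N_{m-1}}(iy)$ equal $iy+i/y+o(1/y)$, the former by (7.2). Therefore

$$H_\tau(\Psi_{m-1}(iy))=F_{\mathcal N_{m-1}}(iy)-\Psi_{m-1}(iy)=o(1/y).$$

By (2.3), $|H_\tau(z)|\le O(y)\cdot o(1/y)$ for every fixed $z$. Hence $H_\tau=0$, that is, $\tau=\delta_0$. $\blacksquare$
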